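\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gr}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\mathbf{L}^{a}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stability for $1$-almost greedy bases]{Sharp stability in the characterization of $1$-almost greedy bases}
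\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac and Ansorena proved that a basis of a Banach space is $1$-almost greedy exactly when it has Property (A), that is, when greedy permutations preserve the norm. We extend this theorem to bases for which greedy permutations distort the norm by at most a factor $C\ge1$, without assuming quasi-greediness. For such a basis, the error of the $m$-th greedy approximation is at most $C(a_1/a_m)^{(C-1)/2}$ times the error of any $m$-term projection, where $a_j$ is the $j$-th largest modulus of a coefficient. The almost greedy Lebesgue constants grow at most like the power $(C-1)/(C+1)$ of the fundamental function. For every $C$, the first bound and the exponent in the second are best possible. We also show that a Dini condition describes exactly which asymptotic forms of Property (A) force a basis to be almost greedy.
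\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $\XX$ be an infinite-dimensional Banach space over the real or complex field. By a \emph{basis} we mean a semi-normalized Schauder basis $\BB=(\ee_n)_{n=1}^\infty$, whose coordinate functionals we write $(\ee_n^*)_{n=1}^\infty$. For a finite set $A\subset\NN$ and scalars $\varepsilon=(\varepsilon_n)_{n\in A}$ of modulus one, put
\[
P_A(x)=\sum_{n\in A}\ee_n^*(x)\ee_n,\qquad \one_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\ee_n .
\]
We denote by $(a_m(x))_{m=1}^\infty$ the non-increasing rearrangement of the null sequence $(|\ee_n^*(x)|)_{n=1}^\infty$, and we set $\|x\|_\infty=a_1(x)$. The \emph{fundamental function} of $\BB$ is
\[
\varphi(m)=\sup\{\|\one_{\varepsilon,A}\|\colon |A|=m,\ |\varepsilon_n|=1\}.
\]
Clearly $\varphi(m)\le m\varphi(1)$. By convexity, $\|f\|\le\varphi(m)\|f\|_\infty$ whenever $|\supp f|\le m$. In particular, $\varphi$ is non-decreasing.

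A finite set $G$ is a \emph{greedy set} of $x$ if $|\ee_n^*(x)|\ge|\ee_j^*(x)|$ for $n\in G$ and $j\notin G$. The symbol $\gr_m(x)$ stands for any of the vectors $P_G(x)$ with $G$ a greedy set of cardinality $m$. The basis is \emph{quasi-greedy} \cite{KT} if $\|\gr_m(x)\|\le K\|x\|$ with $K$ independent of $x$ and $m$. Its $m$-th \emph{almost greedy Lebesgue constant} $\La_m$ is the least number such that
\[
\|x-\gr_m(x)\|\le \La_m\,\ts_m(x),\quad\text{where}\quad \ts_m(x)=\inf_{|A|=m}\|x-P_A(x)\|,
\]
for all $x$ and all choices of $\gr_m(x)$. Following Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT}, $\BB$ is called \emph{$K$-almost greedy} if $\sup_m\La_m\le K$, and \emph{almost greedy} if this holds for some $K$. Almost greedy bases are quasi-greedy.

The symmetry condition behind the case $K=1$ comes from the work of Albiac and Wojtaszczyk \cite{AW}. A vector $y$ is a \emph{greedy permutation of order $k$} of $x$ if
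\begin{equation}\label{eq:perm}
x=z+t\one_{\varepsilon,A},\qquad y=z+t\one_{\delta,B},
\end{equation}
where $|A|=|B|=k$, $\supp z\cap(A\cup B)=\emptyset$, and $\|z\|_\infty\le t$. The permutation is \emph{disjoint} if $A\cap B=\emptyset$.

\begin{definition}
Let $\gamma_k$ be the least constant such that $\|y\|\le\gamma_k\|x\|$ whenever $y$ is a greedy permutation of order $k$ of $x$, and let $\Gamma=\sup_k\gamma_k$. Let $\Delta$ be the constant defined like $\Gamma$ using only disjoint greedy permutations. The basis has \emph{Property (A)} if $\Gamma=1$. It is \emph{$C$-symmetric for largest coefficients} if $\Delta\le C$.
\end{definition}

Passing to partial sums of $z$, we see that these constants can be computed on finitely supported vectors. For such vectors every greedy permutation is the composition of two disjoint ones. Hence $1\le\Delta\le\Gamma\le\Delta^2$, and Property (A) is also equivalent to $\Delta=1$. Our starting point is the following result of Albiac and Ansorena.

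\begin{theorem}[\cite{AA}]\label{thm:AA}
Let $\BB$ be a basis of a Banach space.
\begin{enumerate}
\item[(i)] Property (A) holds precisely when $\BB$ is $1$-almost greedy.
\item[(ii)] If $\|x-\gr_m(x)\|\le K\|x\|$ for all $x$ and $m$, then $\sup_m\La_m\le K\Delta$.
\end{enumerate}
\end{theorem}

Much has since been learnt about the case $\Gamma=1$. Property (A) implies neither $1$-suppression unconditionality \cite{AABCO} nor unconditionality \cite{AABB}. Every quasi-greedy bidemocratic basis acquires it after a renorming \cite{AM}. Theorem~\ref{thm:AA}(i) has also been extended, still with constant one, to enlarged greedy sums \cite{BC}.

When $\Gamma>1$ the picture is different. Theorem~\ref{thm:AA}(ii), like its version for fixed $m$ due to Bern\'a, Blasco and Garrig\'os \cite{BBG}, needs a quasi-greedy estimate as a separate input. That input is not automatic, since there are bidemocratic bases, hence bases with $\Gamma<\infty$, which are not quasi-greedy \cite{AABBL}. The Lebesgue constants of those examples grow at most logarithmically. The closest positive result we know is due to Albiac, Ansorena and Berasategui \cite{AAB}. They showed that quasi-greediness for largest coefficients, a consequence of $\Gamma<\infty$, is equivalent to Elton's near unconditionality, and they bounded the growth of the associated threshold functions.

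Our purpose is to find the sharp estimates for the greedy algorithm that follow from the size of $\Gamma$ alone.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le C<\infty$ and $\theta=(C-1)/(C+1)$. Every basis with $\Gamma\le C$ satisfies the following estimates.
\begin{enumerate}
\item[(i)] If $a_m(x)>0$, then
\[
\|x-\gr_m(x)\|\le C\left(\frac{a_1(x)}{a_m(x)}\right)^{(C-1)/2}\ts_m(x).
\]
\item[(ii)] For all $m\in\NN$,
\[
\La_m\le C\left(\frac{C\,\varphi(m)}{\theta\,\varphi(1)}\right)^{\theta}\le C\left(\frac{Cm}{\theta}\right)^{\theta}.
\]
For $C=1$, both bounds are to be read as their limiting value $1$.
\end{enumerate}
For every $C>1$ these estimates are optimal in the following sense, even among bases of the spaces $\ell_p$, $1<p<\infty$, with their usual norms.
\begin{enumerate}
\item[(iii)] For every $r>1$, the supremum of $\|x-\gr_m(x)\|/\ts_m(x)$ over all bases with $\Gamma\le C$, and all $x$ and $m$ with $a_1(x)\le r\,a_m(x)$ and $\ts_m(x)>0$, equals $C\,r^{(C-1)/2}$.
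\item[(iv)] For every $0\le\theta'<\theta$ there is a basis with $\Gamma\le C$ such that $\sup_m\La_m/\varphi(m)^{\theta'}=\infty$.
\end{enumerate}
\end{theorem}

The case $C=1$ says that Property (A) implies $1$-almost greediness. Corollary~\ref{cor:slc} gives an equivalence, valid for every $C$, whose case $C=1$ is the whole of Theorem~\ref{thm:AA}(i). Corollary~\ref{cor:m} shows that the worst exponent of growth of $\La_m$ as a power of $m$ lies between $(C-1)/(C+53)$ and $(C-1)/(C+1)$.

By (iv), no condition of the form $\Gamma\le1+\epsilon$ makes a basis almost greedy. Property (A) can nevertheless be weakened, by asking only that $\gamma_k$ tend to $1$. Our second theorem finds the exact rate required. Its assumptions on $(\omega_k)$ are the usual ones on a modulus of continuity evaluated at $1/k$.

\begin{theorem}\label{thm:dini}
Let $(\omega_k)_{k=1}^\infty$ be positive and non-increasing, with $(k\omega_k)_{k=1}^\infty$ non-decreasing. The following are equivalent.
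\begin{enumerate}
\item[(i)] $\sum_{k=1}^\infty\omega_k/k<\infty$.
\item[(ii)] Every basis with $\gamma_k\le1+\omega_k$ for all $k$ is almost greedy.
\item[(iii)] Every basis with $\gamma_k\le1+\omega_k$ for all $k$ is quasi-greedy.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Theorem}

\noindent We will obtain part (i) in a form that keeps track of both symmetry constants.

\begin{proposition}\label{prop:upper}
Suppose that $\Gamma<\infty$ and put
\[
\alpha=\min\{(\Gamma-1)/2,\ \Delta-1\}.
\]
Then, whenever $a_m(x)>0$,
\[
\|x-\gr_m(x)\|\le\Delta\left(\frac{a_1(x)}{a_m(x)}\right)^{\alpha}\ts_m(x).
\]
\end{proposition}

We assume $\Gamma<\infty$ in the next three lemmas. The first one collects standard facts. Its part (i) is in \cite{AA}.

\begin{lemma}\label{lem:basic}
Let $x=z+t\one_{\varepsilon,A}$, where $|A|=k\ge1$, $A\cap\supp z=\emptyset$ and $\|z\|_\infty\le t$.
\begin{enumerate}
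\item[(i)] If $\|f\|_\infty\le t$, $|\supp f|\le k$, and $\supp f$ does not meet $A\cup\supp z$, then $\|z+f\|\le\Delta\|x\|$. In particular, $\|z\|\le\Delta\|x\|$.
\item[(ii)] $t\varphi(k)\le\frac12\Gamma(\Gamma+1)\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $z$ is finitely supported. Enlarge $\supp f$ to a set $B$ of cardinality $k$ disjoint from $A\cup\supp z$. Then $z+f$ is a convex combination of vectors $z+t\one_{\delta,B}$, each of norm at most $\Delta\|x\|$.

(ii) We have $2t\|\one_{\varepsilon,A}\|\le\|x\|+\|z-t\one_{\varepsilon,A}\|\le(1+\Gamma)\|x\|$ and $\varphi(k)\le\Gamma\|\one_{\varepsilon,A}\|$.
\end{proof}

Applying (ii) with $k=1$ to a largest coefficient, we get
\begin{equation}\label{eq:coef}
\varphi(1)\|y\|_\infty\le\tfrac12\Gamma(\Gamma+1)\|y\|,\qquad y\in\XX.
\end{equation}

For $t>0$, the \emph{truncation} $T_t(y)$ is obtained from $y$ by replacing each coefficient $c$ with $|c|>t$ by $tc/|c|$ (see \cite{DKK,BBG}). The idea of lowering a threshold in small steps appears in \cite{AAB}. Here it takes the form of a differential inequality.

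\begin{lemma}\label{lem:flow}
Let $y\ne0$, $u(t)=\|T_t(y)\|$, and $k(t)=|\{n\colon|\ee_n^*(y)|\ge t\}|$. Then $u$ is locally Lipschitz on $(0,\infty)$, and for almost every $t\in(0,\|y\|_\infty)$,
\begin{equation}\label{eq:ode}
-t\,u'(t)\le\min\left\{\frac{\gamma_{k(t)}-1}{2}\,u(t),\ (\Delta-1)\,u(t),\ t\,\varphi(k(t))\right\}.
\end{equation}
Consequently, with $\alpha$ as in Proposition~\ref{prop:upper},
\begin{equation}\label{eq:trunc}
\|T_t(y)\|\le\max\{1,\|y\|_\infty/t\}^{\alpha}\,\|y\|,\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
While $t$ stays away from zero, only finitely many coefficients are altered, and each is a Lipschitz function of $t$. So $u$ is locally Lipschitz.

Fix $0<t<\|y\|_\infty$ and let $A=\{n\colon|\ee_n^*(y)|\ge t\}$. Then $T_t(y)=z+t\one_{\varepsilon,A}$, where $z=y-P_A(y)$ satisfies $\|z\|_\infty<t$. For all small $h>0$,
\begin{align*}
T_{(1-h)t}(y)&=T_t(y)-ht\one_{\varepsilon,A}\\
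&=(1-h)\,T_t(y)+hz\\
&=\Big(1-\frac h2\Big)T_t(y)+\frac h2\,(z-t\one_{\varepsilon,A}).
\end{align*}
We have $\|\one_{\varepsilon,A}\|\le\varphi(k(t))$, $\|z\|\le\Delta u(t)$, and $\|z-t\one_{\varepsilon,A}\|\le\gamma_{k(t)}u(t)$. Hence $h^{-1}\big(u((1-h)t)-u(t)\big)$ is at most the right-hand side of \eqref{eq:ode}. This proves \eqref{eq:ode} at every point where $u$ is differentiable.

It follows that $t^\alpha u(t)$ is non-decreasing on $(0,\|y\|_\infty]$. Since $u(t)=\|y\|$ for $t\ge\|y\|_\infty$, we obtain \eqref{eq:trunc}.
\end{proof}

The next lemma links truncations with greedy errors. Its first part follows the proof of Theorem~\ref{thm:AA}(ii).

\begin{lemma}\label{lem:compare}
Let $x\in\XX$, $|A|=m$, $y=x-P_A(x)$ and $s=a_m(x)$.
\begin{enumerate}
\item[(i)] If $s>0$, then $\|x-\gr_m(x)\|\le\Delta\|T_s(y)\|$.
\item[(ii)] If $t>s$, then $\|x-\gr_m(x)\|\le\|T_t(y)\|+2t\varphi(m)$.
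\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gr_m(x)=P_G(x)$, $z=x-P_{A\cup G}(x)$ and $f=P_{A\setminus G}(x)$. Then $x-\gr_m(x)=z+f$, and both $\|z\|_\infty$ and $\|f\|_\infty$ are at most $s$.

If $s>0$, then $T_s(y)=z+s\one_{\varepsilon,G\setminus A}$ for suitable signs. As $|G\setminus A|=|A\setminus G|$, Lemma~\ref{lem:basic}(i) gives (i), the case $G=A$ being trivial.

If $t>s$, then each of $T_t(y)-z$ and $f$ has at most $m$ nonzero coefficients, all of modulus at most $t$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Combine Lemma~\ref{lem:compare}(i) with \eqref{eq:trunc}, use that $\|y\|_\infty\le a_1(x)$, and take the infimum over $A$.
\end{proof}

We now construct the bases that witness optimality. The ambient space $\YY$ will be one of the following, each with an exponent $\beta$:
\begin{itemize}
\item $\YY=\ell_p$ for some $1\le p<\infty$, with $\beta=1/p$;
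\item $\YY=\MM$, the completion of $c_{00}$ for the norm $\sup_E|E|^{-1/2}\sum_{n\in E}|f_n|$, where $E$ runs over the nonempty finite sets, with $\beta=1/2$.
\end{itemize}
We use three properties of these spaces.
\begin{enumerate}
\item[(Y1)] The indicator function $\one_E$ of a finite set $E$ has norm $|E|^\beta$.
\item[(Y2)] If for every $n$ the sum of the $n$ largest moduli of $f$ is at most the corresponding sum for $g$, then $\|f\|_\YY\le\|g\|_\YY$.
\item[(Y3)] Repeating each coordinate of $f$ exactly $N$ times produces a vector of norm at most $N^\beta\|f\|_\YY$.
\end{enumerate}
For $\ell_p$, (Y2) is the classical majorization inequality. To check (Y3) in $\MM$, let $\Phi$ interpolate linearly the sums of the $n$ largest moduli of $f$, $n\ge0$. Then $\Phi(s)\le\|f\|_\MM\sqrt s$ by the concavity of the square root, and the corresponding sums for the new vector are $N\Phi(n/N)$.

Let $F_J$ be the dyadic tree with levels $0,1,\dots,J$, so that level $j$ has $2^j$ vertices. Consider the disjoint union of two copies of $F_J$ for each $J\ge1$. We identify this forest with $\NN$ by listing the trees one after another, each in depth-first order. Thus every vertex is immediately followed by all of its descendants. Let $\pi$ send each root to itself and every other vertex to its parent. For every finite set $E$,
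\begin{equation}\label{eq:count}
|\pi^{-j}(E)|\le2^{j+1}|E|.
\end{equation}

Fix numbers $0\le q<2^{-\beta}$ and $0<\eta<1$ and an integer $d\ge0$. Put
\[
\rho=q+(1-q)\eta,\qquad\tau=\eta\rho^{d},\qquad\lambda=\beta+\log_2\rho .
\]
Except in Corollary~\ref{cor:slc} we will take $d=0$, so that $\tau=\eta$. With the convention $0^0=1$, define for $y\in c_{00}$
\[
Hy=(1-q)\sum_{j=1}^\infty q^{j-1}\,y\circ\pi^{j+d},\qquad U=\Id-\tau H,\qquad\|y\|=\|Uy\|_\YY .
\]
The operator $H$ acts on each tree separately, and $\|Hy\|_\infty\le\|y\|_\infty$. Therefore $U$ is a bijection of $c_{00}$ and
\begin{equation}\label{eq:sup}
(1-\tau)\|y\|_\infty\le\|y\|.
\end{equation}
So the completion $\XX$ of $(c_{00},\|\cdot\|)$ is isometric to $\YY$. Let $\BB$ be its unit vector system. When $\YY=\ell_1$, $q=d=0$ and $\tau=1/2$, this is a finite-tree variant of the Lindenstrauss sequence, which was shown to be quasi-greedy in \cite{DM}.

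\begin{lemma}\label{lem:schauder}
$\BB$ is a semi-normalized Schauder basis of $\XX$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, (Y2) and (Y3), $\|y\circ\pi^j\|_\YY\le2^{(j+1)\beta}\|y\|_\YY$. Since $2^\beta q<1$, the operator $H$ is bounded on $\YY$. Together with \eqref{eq:sup}, this shows that $\BB$ is semi-normalized.

Let $I=\{1,\dots,n\}$, and let $\Pi=\{\pi^j(n)\colon j\ge0\}$ be the path from $n$ to its root. We have $\pi(I)\subset I$. Moreover, if $v\notin I$ and $\pi^j(v)\in I$, then $\pi^j(v)\in\Pi$, because a vertex and its descendants form an interval. Hence, for $y\in c_{00}$,
\begin{equation}\label{eq:partial}
UP_Iy=P_IUy-\tau(\Id-P_I)HP_\Pi y .
\end{equation}
The map $\pi^j$ is injective on the vertices of $\Pi$ of level at least $j$. Thus
\[
\|P_\Pi(y\circ\pi^j)\|_\YY\le\|P_\Pi y\|_\YY+j\|y\|_\infty .
\]
From $P_\Pi y=P_\Pi Uy+\tau P_\Pi Hy$ we then get
\[
(1-\tau)\|P_\Pi y\|_\YY\le\|y\|+\Big(d+\frac1{1-q}\Big)\|y\|_\infty .
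\]
By \eqref{eq:sup}, \eqref{eq:partial} and the boundedness of $H$, the projections $P_I$ are uniformly bounded for the norm $\|\cdot\|$.
\end{proof}

Consider the sequence $w=(1-q)\sum_{j\ge1}q^{j-1}\one_{[1,2^j-1]}$, which equals $q^i$ on $[2^i,2^{i+1})$. Put
\[
D=\|w\|_\YY\ge1,\qquad K=2^{(d+2)\beta}D .
\]
If $\YY=\ell_p$, then $D=(1-2q^p)^{-1/p}$. If $\YY=\MM$, then $w_n\le(2/n)^{1/2}$, so $D\le2\sqrt2$.

\begin{lemma}\label{lem:constants}
The basis $\BB$ satisfies $\varphi(m)\le(1+K)m^\beta$ and
\begin{equation}\label{eq:G1}
\Gamma\le1+\frac{2\tau(2^\beta+K)}{1-\tau}.
\end{equation}
If $\YY=\ell_p$, then also
\begin{equation}\label{eq:G2}
\Gamma\le4^\beta\Big(1+\frac{2\tau K}{1-\tau}\Big),\qquad
\Delta\le4^\beta\Big(1+\frac{\tau\max\{2,2^\beta K\}}{1-\tau}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be finite and $N=2^{d+2}|E|$. By \eqref{eq:count}, $|\pi^{-j-d}(E)|\le N(2^j-1)$ for $j\ge1$. So the sum of any $n$ coordinates of $H\one_E$ is at most
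\[
(1-q)\sum_{j\ge1}q^{j-1}\min\{n,N(2^j-1)\}.
\]
This is the sum of the $n$ largest coordinates of the vector obtained by repeating each coordinate of $w$ exactly $N$ times. By (Y2) and (Y3),
\begin{equation}\label{eq:HE}
\|H\one_E\|_\YY\le K|E|^\beta .
\end{equation}
Since $|Hf|\le H|f|$, the bound for $\varphi$ follows.

Let $x,y\in c_{00}$ be as in \eqref{eq:perm} with $t=1$, and put $E=A\cup B$. Since $\|Hx\|_\infty\le1$, we have $|Ux|\ge1-\tau$ on $A$. Hence
\begin{equation}\label{eq:lower}
\|x\|\ge(1-\tau)k^\beta .
\end{equation}
Also $|y-x|\le\one_A+\one_B$, and the right-hand side is $\one_E$ in the disjoint case. By \eqref{eq:HE},
\begin{equation}\label{eq:move}
\|H(y-x)\|_\YY\le\nu Kk^\beta,
\end{equation}
with $\nu=2$ in general and $\nu=2^\beta$ if $A\cap B=\emptyset$.

We can write $y=Vx$, where the isometry $V$ of $\YY$ permutes the coordinates in $E$, multiplies them by signs, and fixes the other coordinates. Then
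\[
Uy=VUx+\tau(VHx-Hx)-\tau H(y-x),\qquad |VHx-Hx|\le2\cdot\one_E .
\]
Thus $\|y\|\le\|x\|+2\tau(2k)^\beta+2\tau Kk^\beta$, and \eqref{eq:lower} gives \eqref{eq:G1}.

Finally, let $\YY=\ell_p$. On $E$ we have $|Uy|\le1+\tau$, and off $E$ we have $Uy=Ux-\tau H(y-x)$. By \eqref{eq:move} and \eqref{eq:lower},
\begin{align*}
\|y\|&\le2^\beta\max\{(1+\tau)(2k)^\beta,\ \|x\|+\tau\nu Kk^\beta\}\\
&\le4^\beta\Big(1+\frac{\tau\max\{2,\nu K\}}{1-\tau}\Big)\|x\|.
\end{align*}
This is \eqref{eq:G2}.
\end{proof}

\begin{lemma}\label{lem:test}
Let $x_J$ take the value $\rho^j$ on level $j$ of the first copy of $F_J$, $0\le j\le J$, and vanish elsewhere. Then $\sup_J\|x_J\|<\infty$, and $\|x_J\|\le(1-\tau)D$ if $d=0$. For $m=2^J-1$ we have
\[
\|x_J-\gr_m(x_J)\|=2^{\lambda J}\quad\text{and}\quad\ts_m(x_J)\le\|x_J\|.
\]
In particular, there is $c>0$ such that $\La_{2^J-1}\ge c\,2^{\lambda J}$ for all $J$.
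\end{lemma}

\begin{proof}
Put $g_j=(1-q)\sum_{i\ge1}q^{i-1}\rho^{\max\{j-i,0\}}$. Then $g_0=1$ and $g_{j+1}=(1-q)\rho^j+qg_j$. Since $\rho=q+(1-q)\eta$, induction gives
\[
\eta g_j=\rho^j-(1-\eta)q^j .
\]
On level $j$, the value of $Hx_J$ is $g_{\max\{j-d,0\}}$. So $Ux_J$ equals $\rho^j-\tau\in[0,1]$ on the levels $j<d$, and $(1-\eta)\rho^dq^{j-d}$ on the levels $j\ge d$. It follows that $\|x_J\|\le2^{d\beta}(1+D)$, and that $\|x_J\|\le(1-\tau)D$ when $d=0$.

For $m=2^J-1$, the vector $x_J-\gr_m(x_J)$ is $\rho^J$ times the indicator function of level $J$. It is annihilated by $H$, so its norm is $\rho^J2^{\beta J}=2^{\lambda J}$. Projecting onto a set disjoint from $\supp x_J$ shows that $\ts_m(x_J)\le\|x_J\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) This follows from Proposition~\ref{prop:upper}, because $\Delta\le\Gamma\le C$.

\smallskip
(ii) If $a_m(x)=0$, then $x=\gr_m(x)$, so the case $C=1$ follows from (i). Let $C>1$ and $b=(C-1)/2$, so that $\theta=b/(1+b)$. Take $x\in\XX$, a set $A$ with $|A|=m$, and $y=x-P_A(x)$. If $y=0$, then again $x=\gr_m(x)$, so we may assume $\|y\|=1$. Put
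\[
M=\frac{C(1+b)}{\varphi(1)},\qquad R=\frac{C\varphi(m)}{\theta\varphi(1)}\ge1,\qquad t=MR^{-1/(1+b)} .
\]
Then $(M/t)^b=R^\theta$ and $t\varphi(m)=bR^\theta$. By \eqref{eq:coef}, $\|y\|_\infty\le M$. By \eqref{eq:trunc}, $\|T_s(y)\|\le R^\theta$ for all $s\ge t$.

If $a_m(x)\ge t$, Lemma~\ref{lem:compare}(i) gives $\|x-\gr_m(x)\|\le CR^\theta$. If $a_m(x)<t$, Lemma~\ref{lem:compare}(ii) gives $\|x-\gr_m(x)\|\le(1+2b)R^\theta=CR^\theta$.

\smallskip
For the last two parts we use the construction above with
\begin{equation}\label{eq:choice}
\YY=\ell_p,\qquad\beta=1/p,\qquad q=2^{-\beta(1+\beta)},
\end{equation}
and let $p\to\infty$ with $\eta$ fixed. Then $D=(1-2^{-\beta})^{-\beta}\to1$. Since $1-\rho=(1-\eta)(1-q)$, we also have $\rho\to1$ and
\begin{equation}\label{eq:limits}
\frac{\log_2(1/\rho)}{\beta}\to1-\eta,\qquad\frac\lambda\beta\to\eta,\qquad\frac{\lambda}{\log_2(1/\rho)}\to\frac{\eta}{1-\eta}.
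\end{equation}
Take $d=0$ and $\eta=\tau<\theta$. Then $K\to1$, so the bound for $\Gamma$ in \eqref{eq:G2} tends to $(1+\tau)/(1-\tau)<C$. Thus $\Gamma\le C$ for all large $p$.

\smallskip
(iii) By (i), the supremum is at most $Cr^{(C-1)/2}$. Let $J$ be the largest integer with $\rho^{-J}\le r$. Then $J\ge1$ for large $p$, and $\rho^{-J}\to r$. Let $f$ be supported on the second copy of $F_J$, with value $-1$ on level $J$ and $1$ on the other levels. Since $Uf=-(1+\tau)$ on level $J$, we have $\|f\|\ge(1+\tau)2^{\beta J}$.

Put $x=x_J+\rho^Jf$ and $m=|F_J|$. Then $a_1(x)/a_m(x)=\rho^{-J}\le r$. The first copy of $F_J$ is a greedy set of $x$, and projecting onto the second copy shows that $\ts_m(x)\le\|x_J\|$. By Lemma~\ref{lem:test} and \eqref{eq:limits},
\[
\frac{\|x-\gr_m(x)\|}{\ts_m(x)}\ge\frac{(1+\tau)\,2^{\lambda J}}{(1-\tau)D}\ \longrightarrow\ \frac{1+\tau}{1-\tau}\,r^{\tau/(1-\tau)}\qquad(p\to\infty).
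\]
As $\tau$ increases to $\theta$, the last expression tends to $Cr^{(C-1)/2}$.

\smallskip
(iv) Choose $\theta'<\tau<\theta$. For large $p$ we have $\Gamma\le C$ and, by \eqref{eq:limits}, $\lambda>\beta\theta'$. By Lemmas~\ref{lem:constants} and~\ref{lem:test}, $\La_m/\varphi(m)^{\theta'}\to\infty$ along $m=2^J-1$.
\end{proof}

We can now state the equivalence that extends Theorem~\ref{thm:AA}(i) to all constants.

\begin{corollary}\label{cor:slc}
Let $C\ge1$. A basis is $C$-symmetric for largest coefficients if and only if
\begin{equation}\label{eq:slc}
\|x-\gr_m(x)\|\le C\left(\frac{a_1(x)}{a_m(x)}\right)^{C-1}\ts_m(x)\quad\text{whenever }a_m(x)>0 .
\end{equation}
For $C>1$, let $\kappa(C)$ be the infimum of the exponents that can replace $C-1$ in \eqref{eq:slc} for all such bases, if the constant in front is allowed to depend on the basis. Then
\[
0.84\,(C-1)\le\kappa(C)\le C-1,\qquad\lim_{C\to1^+}\frac{\kappa(C)}{C-1}=1 .
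\]
\end{corollary}

\begin{proof}
If $\Delta\le C$, then \eqref{eq:slc} holds by Proposition~\ref{prop:upper}. Conversely, let $x$ and $y$ be as in \eqref{eq:perm} with $A\cap B=\emptyset$ and $t>0$. As in \cite{AA}, consider $f=z+t\one_{\varepsilon,A}+t\one_{\delta,B}$. The set $A$ is greedy for $f$ and $a_1(f)=a_k(f)$. So \eqref{eq:slc} gives
\[
\|y\|=\|f-P_A(f)\|\le C\|f-P_B(f)\|=C\|x\|.
\]

To bound $\kappa(C)$ from below, let $\xi\in(0,1)$ solve $\xi2^{\xi-1}=\theta$, where $\theta=(C-1)/(C+1)$, and fix $0<\eta<\xi$. Use \eqref{eq:choice} with $p$ an integer and $d=p$. As $p\to\infty$ we have $K\to2$ and, by \eqref{eq:limits}, $\tau\to\eta2^{\eta-1}<\theta$. Hence \eqref{eq:G2} gives $\Delta\le C$ for large $p$.

For $m=2^J-1$ we have $a_1(x_J)/a_m(x_J)\le\rho^{-J}$. Letting $J\to\infty$ in Lemma~\ref{lem:test}, we get $\kappa(C)\ge\lambda/\log_2(1/\rho)$. Letting $p\to\infty$ and then $\eta\to\xi$, we get $\kappa(C)\ge\xi/(1-\xi)$. Since $C-1=2\theta/(1-\theta)=2\xi/(2^{1-\xi}-\xi)$,
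\[
\frac{\kappa(C)}{C-1}\ge\frac12+\frac{2^{1-\xi}-1}{2(1-\xi)} .
\]
The right-hand side is at least $(1+\ln2)/2>0.84$. It tends to $1$ as $C\to1^+$, because then $\xi\to0$.
\end{proof}

Next we measure the growth in terms of $m$ alone.

\begin{corollary}\label{cor:m}
Let $C>1$.
\begin{enumerate}
\item[(i)] Let $\mu(C)$ be the infimum of the numbers $\mu$ such that $\La_m=O(m^\mu)$ for every basis with $\Gamma\le C$. Then
\[
\frac{C-1}{C+53}\le\mu(C)\le\frac{C-1}{C+1}.
\]
\item[(ii)] Each space $\ell_p$, $1<p<\infty$, and in particular Hilbert space, has a basis with $\Gamma\le C$ for the usual norm which is not quasi-greedy and satisfies $\limsup_m m^{-\lambda}\La_m>0$ for some $\lambda>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We take $d=0$ throughout. Then $\rho=(1-\tau)q+\tau\ge q^{1-\tau}$, so for $q>0$,
\begin{equation}\label{eq:lambda}
\lambda\ge\beta+(1-\tau)\log_2q .
\end{equation}

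(i) The upper bound is Theorem~\ref{thm:main}(ii). By Lemma~\ref{lem:test}, $\mu(C)\ge\lambda$ for every choice of parameters that gives $\Gamma\le C$.

If $C\le25$, take $\YY=\MM$ and $\tau=(C-1)/(C+14)$. Then $K\le4\sqrt2$, and \eqref{eq:G1} gives $\Gamma\le1+15\tau/(1-\tau)=C$. Letting $q$ increase to $2^{-1/2}$ in \eqref{eq:lambda}, we obtain $\mu(C)\ge\tau/2\ge(C-1)/(C+53)$.

If $C>25$, take $\YY=\ell_1$, $q=0$ and $\tau=(C-1)/(C+11)>1/2$. Then $K=4$, and \eqref{eq:G1} gives $\Gamma\le1+12\tau/(1-\tau)=C$. By the concavity of the logarithm,
\[
\lambda=1+\log_2\tau\ge2\tau-1=\frac{C-13}{C+11}\ge\frac{C-1}{C+53}.
\]

(ii) Take $\YY=\ell_p$ and $q=2^{-\beta(1+\tau)}$. Then $D=(1-2^{-\tau})^{-\beta}\le(2/\tau)^\beta$. By \eqref{eq:G1}, $\Gamma\le1+O(\tau^{1-\beta})$ as $\tau\to0$, so $\Gamma\le C$ for small $\tau$. By \eqref{eq:lambda}, $\lambda\ge\beta\tau^2>0$. Now apply Lemma~\ref{lem:test}.
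\end{proof}

For $C>1$ the exponent $\theta$ also governs the comparison with arbitrary $m$-term approximations. By Theorem~\ref{thm:main}(iv), it is optimal there as well.

\begin{corollary}
Suppose that $\Gamma\le C$, where $C>1$, and let $\theta=(C-1)/(C+1)$. If $x,g\in\XX$ and $|\supp g|\le m$, then
\[
\|x-\gr_m(x)\|\le\left(1+\frac{3C^2}{\theta}\Big(\frac{\varphi(m)}{\varphi(1)}\Big)^{\theta}\right)\|x-g\| .
\]
\end{corollary}

\begin{proof}
Put $y=x-g$. We may assume $\|y\|=1$. Let $b$ and $M$ be as in the proof of Theorem~\ref{thm:main}(ii), and let $k(t)$ be as in Lemma~\ref{lem:flow}. Then $k(t)=0$ for $t>M$. When $k(t)\ge1$, Lemma~\ref{lem:basic}(ii) applied to $T_t(y)$, together with \eqref{eq:trunc}, gives $\varphi(k(t))\le\varphi(1)(M/t)^{1+b}$.

Suppose that, for every $t>0$, the set $E_t=\{n\colon|\ee_n^*(f)|\ge t\}$ of a vector $f$ has at most $\min\{m,k(t)\}$ elements. Writing $f=\int_0^M\one_{\varepsilon,E_t}\,dt$, where $\varepsilon$ is the sequence of signs of $f$, we get
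\[
\|f\|\le\int_0^M\min\{\varphi(m),\varphi(1)(M/t)^{1+b}\}\,dt\le\frac{C(1+b)}{\theta}\Big(\frac{\varphi(m)}{\varphi(1)}\Big)^{\theta}.
\]
Choose $A\supset\supp g$ with $|A|=m$, and let $\gr_m(x)=P_G(x)$. Then
\[
x-\gr_m(x)=y-P_A(y)-P_{G\setminus A}(y)+P_{A\setminus G}(x).
\]
The bound for $f$ clearly applies to $P_A(y)$ and $P_{G\setminus A}(y)$. It also applies to $P_{A\setminus G}(x)$: its coefficients have modulus at most $a_m(x)$, while $y$ has at least $|G\setminus A|=|A\setminus G|$ coefficients of modulus at least $a_m(x)$. Since $1+b\le C$, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:dini}}

\noindent The sufficiency of the Dini condition comes from the first and third bounds in \eqref{eq:ode}. For its necessity we use a norm modelled on the conditional quasi-greedy basis of \cite{KT}. Quasi-greediness is destroyed by reordering the terms of a divergent series, in the spirit of the examples in \cite{AABBL}.

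\begin{proof}[Proof of Theorem~\ref{thm:dini}]
(i) $\Rightarrow$ (ii). We have $\Delta\le\Gamma\le1+\omega_1$. By Lemma~\ref{lem:compare}(i), it suffices to bound $\|T_t(y)\|/\|y\|$ uniformly in $y\ne0$ and $t>0$. By homogeneity we may assume that $\|y\|_\infty=1$ and $t<1$.

Use the notation of Lemma~\ref{lem:flow}, and put $n(t)=\lfloor t^{-1/2}\rfloor$. At almost every $t\in(0,1)$, \eqref{eq:ode} gives $-u'(t)\le\varphi(1)t^{-1/2}$ if $k(t)\le n(t)$, and $-u'(t)\le\omega_{n(t)}u(t)/(2t)$ otherwise. In both cases $v=u+\varphi(1)$ satisfies
\[
-\frac{v'(t)}{v(t)}\le\frac1{\sqrt t}+\frac{\omega_{n(t)}}{2t}.
\]
The integral of the right-hand side over $(0,1)$ is $2+\sum_k\omega_k\ln(1+1/k)$. By \eqref{eq:coef}, $v(1)\le(1+\Gamma^2)\|y\|$. Therefore
\[
\|T_t(y)\|\le(1+\Gamma^2)\exp\Big(2+\sum_{k=1}^\infty\frac{\omega_k}{k}\Big)\|y\| .
\]

(ii) $\Rightarrow$ (iii). Every almost greedy basis is quasi-greedy.

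\smallskip
(iii) $\Rightarrow$ (i). Suppose that $\sum_k\omega_k/k=\infty$. The sequence $\psi_k=\sqrt{k\omega_k}$ is non-decreasing, and $\psi_k/k$ is non-increasing. Put $S_0=0$ and
\[
S_k=\inf_{j\ge1}\psi_j\Big(1+\frac kj\Big),\qquad k\ge1 .
\]
Then $\psi_k\le S_k\le2\psi_k$ for $k\ge1$, and $(S_k)_{k\ge0}$ is non-decreasing and concave. So $h_k=S_k-S_{k-1}$ is non-negative and non-increasing. By Hardy's inequality,
\[
4\sum_kh_k^2\ge\sum_k\Big(\frac{S_k}{k}\Big)^2\ge\sum_k\frac{\omega_k}{k}=\infty .
\]

Given $m\in\NN$, let $m'>m$ be the least integer with $\sum_{m<k\le m'}h_k^2\ge\sum_{k\le m}h_k^2$. The numbers
\[
h_1^2,\ \dots,\ h_m^2,\ -h_{m+1}^2,\ \dots,\ -h_{m'}^2
\]
have modulus at most $h_1^2$, and their sum lies in $[-h_1^2,0]$. Reorder them by taking a positive term when the current sum is at most $0$ and a positive term is left, and a negative term otherwise. All partial sums then lie in $[-h_1^2,h_1^2]$.

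Split $\NN$ into consecutive intervals $I_m$ with $|I_m|=m'$. Let $\iota_m\colon I_m\to\{1,\dots,m'\}$ list the indices in the order just chosen. On $c_{00}$ define
\begin{gather*}
\|y\|_{(1)}=\sup_{0<|E|<\infty}\frac1{S_{|E|}}\sum_{n\in E}|y_n|,\qquad
\|y\|_{(2)}=\frac18\sup_{m,j}\Big|\sum_{n\in I_m,\ n\le j}h_{\iota_m(n)}\,y_n\Big|,\\
\|y\|=\max\{\|y\|_{(1)},\|y\|_{(2)}\}.
\end{gather*}
The unit vectors form a semi-normalized monotone Schauder basis of the completion.

Let $x,y\in c_{00}$ be as in \eqref{eq:perm}. Then $\|y\|_{(1)}=\|x\|_{(1)}\ge tk/S_k$ and $\|y-x\|_{(2)}\le tS_k/4$. Hence
\[
\|y\|\le\Big(1+\frac{S_k^2}{4k}\Big)\|x\|\le(1+\omega_k)\|x\|,
\]
that is, $\gamma_k\le1+\omega_k$.

Finally, let $f_m$ be supported on $I_m$, with $n$-th coordinate $h_{\iota_m(n)}$ if $\iota_m(n)\le m$, and $-h_{\iota_m(n)}$ otherwise. Then $\|f_m\|\le\max\{1,h_1^2/8\}$. The set $G=\{n\in I_m\colon\iota_m(n)\le m\}$ is greedy for $f_m$, and
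\[
\|P_G(f_m)\|\ge\frac18\sum_{k\le m}h_k^2\longrightarrow\infty .
\]
So the basis is not quasi-greedy.
\end{proof}

\begin{remark}
The proof of (i) $\Rightarrow$ (ii) uses only that $(\omega_k)$ is non-increasing. For instance, a basis with $\gamma_k\le1+O((1+\ln k)^{-s})$ is almost greedy if $s>1$. In contrast, for every $\epsilon>0$ there is a basis with $\gamma_k\le1+\epsilon/(1+\ln k)$ for all $k$ which is not quasi-greedy.
\end{remark}

\begin{remark}
The optimality statements of the Main Theorem concern the constant $\Gamma$, and they are exact for every value of it. We have not determined the exact values of the exponents $\kappa(C)$ and $\mu(C)$. Corollary~\ref{cor:slc} gives $\kappa(C)$ to first order at $C=1$ and within a factor $1.2$ elsewhere. Corollary~\ref{cor:m} gives both $\mu(C)$ and $1-\mu(C)$ up to absolute constant factors.
\end{remark}

\end{document}
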